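\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title[]{The unit ball of the Hilbert space and zero-dimensional compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es proved that the unit ball $B(\Gamma)$ of $\ell_2(\Gamma)$, with its weak topology, is a continuous image of $\sigma_1(\Gamma)^\N$. We extend this to every permutation invariant compact set of arrays over $\Gamma$ that does not map onto $[0,1]^\Gamma$. Answering questions of Avil\'es and Kalenda, we show that for uncountable $\Gamma$ no surjection of $\sigma_1(\Gamma)^\N$ onto $B(\Gamma)$ has an averaging operator, and that for large $\Gamma$ the space $C(B(\Gamma))$ is not isomorphic to any $C(L)$ with $L$ zero-dimensional.
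\end{abstract}

\maketitle

Given a set $\Gamma$, write $\|x\|=\sum_{\gamma}|x_\gamma|$ for $x\in\R^\Gamma$, and give
$$B(\Gamma)=\{x\in\R^\Gamma:\|x\|\leq 1\}$$
the topology of pointwise convergence. Taking signed $p$-th roots of the coordinates identifies this compact space with the weak unit ball of $\ell_p(\Gamma)$, $1<p<\infty$. The origin and the coordinate vectors form a subspace $\sigma_1(\Gamma)$, which we regard as the one point compactification $\Gamma\cup\{\infty\}$. By a theorem of Benyamini, Rudin and Wage \cite{BRW}, each closed subset of $B(\Gamma)$ is a continuous image of a closed subset of $\sigma_1(\Gamma)^\N$. Bell \cite{Bell} showed that the whole product cannot always be used. For the ball itself it can \cite{Av}:

\begin{thm}[Avil\'es]\label{aviles}
The space $\sigma_1(\Gamma)^\N$ maps continuously onto $B(\Gamma)$.
\end{thm}

It is also shown in \cite{Av} that this fails for some equivalent norms. Our first result says that what matters is symmetry. Let $\Gamma^{<\omega}$ be the set of finite sequences in $\Gamma$. For an array $x\in\R^{\N\times\Gamma^{<\omega}}$ and an injection $\pi:\Gamma\To\Gamma$, put $x^\pi(n,t)=x(n,\pi t)$, where $\pi$ is applied to each entry of $t$. A set $K$ of arrays is \emph{symmetric} if $x^\pi\in K$ for all $x\in K$ and all permutations $\pi$.

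\begin{thm}\label{symmetric}
Let $\Gamma$ be uncountable and let $K\subset\R^{\N\times\Gamma^{<\omega}}$ be nonempty, compact and symmetric. The following are equivalent:
\begin{enumerate}
\item $K$ is a continuous image of $\sigma_1(\Gamma)^\N$;
\item $K$ is an Eberlein compact;
\item $K$ does not map continuously onto $[0,1]^\Gamma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{examples}
For uncountable $\Gamma$, the following are continuous images of $\sigma_1(\Gamma)^\N$:
\begin{enumerate}
\item the weak unit balls of all reflexive spaces with a $1$-symmetric basis indexed by $\Gamma$, of $L_p(\{0,1\}^\Gamma)$ and of the Schatten class $S_p(\ell_2(\Gamma))$, $1<p<\infty$;
\item the unit ball of $C(K)^*$ and the space of Radon probabilities on $K$, in the weak$^*$ topology, whenever $K$ is a continuous image of $\sigma_1(\Gamma)^\N$.
\end{enumerate}
\end{cor}

Thus $\sigma_1(\Gamma)^\N$ plays for symmetric Eberlein compacta the role that the Cantor set plays for metrizable compacta. In the metrizable case more is true, by the work of Milutin (see \cite{Pel}). The surjection $\phi$ from the Cantor set onto $K$ can be chosen with an \emph{averaging operator}, that is, a bounded operator $S$ such that $S(f\circ\phi)=f$ for all $f\in C(K)$, and $C(K)$ is isomorphic to $C(L)$ for some zero-dimensional compact $L$.

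Avil\'es and Kalenda asked whether Theorem~\ref{aviles} can be strengthened in the same way \cite[Problem 9]{AK}, after proving that the particular map of \cite{Av} has no averaging operator. They also asked whether $C(B(\Gamma))$ or some $C(B(\Gamma)^n)$ is isomorphic to $C(\sigma_1(\Gamma)^\N)$ \cite[Problem 8]{AK}. Their questions on homeomorphisms of $B(\Gamma)$ were recently settled in \cite{Av26}, but these two seem to have remained open. Both have a negative answer.

\begin{thm}\label{averaging}
Let $\Gamma$ be uncountable and let $\Delta,\Lambda$ be any sets. Then $C(B(\Gamma))$ is not isomorphic to a complemented subspace of $C(\sigma_1(\Delta)^\Lambda)$. In particular, no continuous surjection $\sigma_1(\Gamma)^\N\To B(\Gamma)$ has an averaging operator, and no $C(B(\Gamma)^n)$, $1\leq n\leq\omega$, is isomorphic to $C(\sigma_1(\Gamma)^\N)$.
\end{thm}

One might hope that some other zero-dimensional space would do. This is asked in \cite[Problem 6]{AK} and \cite[Problem 1.3]{AM}, following work of Argyros and Arvanitakis \cite{AA}. Koszmider \cite{Kos} constructed the first $C(K)$ that is not isomorphic to any $C(L)$ with $L$ zero-dimensional, and Plebanek \cite{Pl20} found a Corson compact example under an additional axiom. The case of Eberlein compacta is recorded as open in \cite{AM}. We prove, in ZFC, that a large Hilbert ball is an example. As usual, $\mathfrak c=2^{\aleph_0}$ and $\beth_\alpha$ is the $\alpha$-th beth number.

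\begin{thm}\label{milutin}
If $|\Gamma|\geq\beth_{\mathfrak c^+}$, then $C(B(\Gamma))$ is not isomorphic to $C(L)$ for any zero-dimensional compact space $L$.
\end{thm}

We do not know whether Theorem~\ref{milutin} holds for every uncountable $\Gamma$. Scalars are real throughout.

The proof of Theorem~\ref{symmetric} keeps from \cite{Av} the idea of storing the shape of a point in a metrizable compact space and its position in $\sigma_1(\Gamma)^\N$. It amounts to extending an action of permutations to partial injections, a familiar device in the study of the infinite symmetric group \cite{BIT,MO}. Say that $F\subset\Gamma$ \emph{$m$-controls} an array $x$ if
$$|x(n,t)-x(n,\pi t)|\leq 1/m$$
whenever $n\leq m$, $t$ has length at most $m$, and $\pi$ is an injection fixing $F$ pointwise.

\begin{lem}\label{control}
Let $K$ be as in Theorem~\ref{symmetric} and satisfy (3). For each $m\geq1$ there is $N_m$ such that every $x\in K$ is $m$-controlled by a set with at most $N_m$ elements.
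\end{lem}

PROOF: A \emph{jump} of $x$ is a tuple $(n,t,a,b)$ such that $n\leq m$, $t$ has length at most $m$, $a$ occurs in $t$, $b\in\Gamma$ does not, and
$$|x(n,t)-x(n,(a\,b)t)|>1/(2m^2).$$
Here $(a\,b)$ is the transposition. Consider families of jumps of a single point of $K$ whose pairs $\{a,b\}$ are pairwise disjoint.

Suppose first that the sizes of these families are bounded. Given $x$, take a maximal family and let $F$ be the union of its pairs. If $\pi$ fixes $F$ pointwise, we can pass from $t$ to $\pi t$ in at most $2m$ steps: replace the elements of $t$ outside $F$, one at a time, by fresh elements, and then replace these by the required ones. By maximality no step is a jump. So $F$ $m$-controls $x$.

Suppose now that there are arbitrarily large finite families $(n_i,t_i,a_i,b_i)$. We contradict (3). Each $t_i$ meets at most $m$ pairs, so after keeping a fraction $1/(2m+1)$ of a family we may assume that $t_i$ misses $\{a_j,b_j\}$ for $j\neq i$. The coordinates involved are uniformly bounded on $K$, by compactness and symmetry. By the finite $\Delta$-system lemma and the pigeonhole principle, we may also assume the following, with data independent of the family:
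\begin{itemize}
\item all $n_i$ equal some $n$, and there are $r<r'$ such that, of the two values in each jump, one is at most $r$ and the other is at least $r'$;
\item the $t_i$ have a fixed length and a fixed pattern of equalities among their entries; they coincide on a fixed set of positions, and their remaining entries form pairwise disjoint nonempty sets.
\end{itemize}
Applying products of the transpositions $(a_i\,b_i)$ to $x$, we find points of $K$ realizing any choice between ``$\leq r$'' and ``$\geq r'$'' at the coordinates $(n,t_i)$.

Take a family $(t_\alpha)_{\alpha\in\Gamma}$ of the shape just described. Each of its finite subfamilies is carried by a permutation into one of our families. By symmetry and compactness, any choice between ``$\leq r$'' and ``$\geq r'$'' at the coordinates $(n,t_\alpha)$ is realized in $K$. So a closed subset of $K$ maps onto $\{0,1\}^\Gamma$, hence onto $[0,1]^\Gamma$. This last map extends to $K$ by Tietze's theorem. $\qed$\\

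Proof of Theorem~\ref{symmetric}: Continuous images of Eberlein compacta are Eberlein \cite{BRW}. The space $\sigma_1(\Gamma)^\N$ is Eberlein and $[0,1]^\Gamma$ is not, so (1)$\Rightarrow$(2)$\Rightarrow$(3).

Assume (3). Enlarging the numbers $N_m$ of Lemma~\ref{control}, we may suppose that each $x\in K$ has an injective sequence in $\Gamma$ whose first $N_m$ terms $m$-control $x$, for all $m$. Fix distinct $\gamma_1,\gamma_2,\ldots\in\Gamma$ and put
$$Z=\{z\in K:\{\gamma_1,\ldots,\gamma_{N_m}\}\ m\text{-controls }z\text{ for all }m\}.$$
This set is closed. Its points are invariant under the permutations fixing all $\gamma_j$, so they are determined by a fixed countable set of coordinates. Thus $Z$ is compact and metrizable, and it suffices to map $Z\times\sigma_1(\Gamma)^\N$ onto $K$. Indeed, $Z$ is then nonempty, hence an image of $\{0,1\}^\N$ and of $\sigma_1(\Gamma)^\N$.

Fix an injection $\theta:\Gamma\To\Gamma\setminus\{\gamma_1,\gamma_2,\ldots\}$. For $e=(e_j)_{j\geq1}\in\sigma_1(\Gamma)^\N$, let $\iota_e(\gamma)=\gamma_j$ if $j$ is the least index with $e_j=\gamma$, and $\iota_e(\gamma)=\theta(\gamma)$ if there is no such index. Define
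$$\Phi(z,e)=z^{\iota_e}.$$
The injection $\iota_e$ agrees with a permutation on each finite set, so $\Phi(z,e)\in K$.

To check continuity, fix $(z,e)$, a coordinate $(n,t)$ and a large $m$. For $e'$ near $e$ we have $e'_j=\gamma\iff e_j=\gamma$ for all $j\leq N_m$ and all entries $\gamma$ of $t$. Then $\iota_{e'}t$ and $\iota_et$ differ by a permutation fixing $\gamma_1,\ldots,\gamma_{N_m}$. Hence, for $z'\in Z$,
$$|z'(n,\iota_{e'}t)-z(n,\iota_et)|\leq 1/m+|z'(n,\iota_et)-z(n,\iota_et)|.$$

Finally, let $x\in K$ have the controlling sequence $e$, and take a permutation $\pi$ with $\pi\gamma_j=e_j$ for all $j$. Then $x^\pi\in Z$. The injection $\pi\iota_e$ fixes every $e_j$, so $\Phi(x^\pi,e)=x^{\pi\iota_e}=x$. $\qed$\\

Proof of Corollary~\ref{examples}: The balls in (1) are Eberlein compacta. They become symmetric sets of arrays if we take as coordinates, respectively, the coefficients in the basis, the Walsh coefficients and the matrix entries. Unused coordinates are set equal to $0$.

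In (2) it suffices to treat $K=\sigma_1(\Gamma)^\N$, since a continuous surjection induces surjections of both spaces of measures. These spaces are Eberlein \cite{AL}. As coordinates of $\mu$ take the numbers $\mu\{e:e_{j_1}=t_1,\ldots,e_{j_k}=t_k\}$, $k\geq0$, with $n$ coding $(j_1,\ldots,j_k)$. They separate measures by the Stone--Weierstrass theorem, and the resulting sets are symmetric. $\qed$\\

Proof of Theorem~\ref{averaging}: The last two assertions follow from the first, since $B(\Gamma)$ is a retract of its powers. View a point of $Y=\sigma_1(\Delta)^\Lambda$ as a subset of $\Lambda\times\Delta$ with at most one element in each row $\{\lambda\}\times\Delta$. Suppose that $T:C(B(\Gamma))\To C(Y)$ and $S:C(Y)\To C(B(\Gamma))$ are operators with $ST$ the identity. Normalize so that $\|S\|=1$, and put $C=\|T\|$, $\varepsilon=1/(8C)$ and $\mu_x=S^*\delta_x$.

By density, there are a finitely supported $x_0$ with $\rho=1-\|x_0\|>0$ and a function $h$ in the unit ball of $C(Y)$ such that $Sh(x_0)>1-\varepsilon$ and $h(y)$ depends only on $y\cap R_0$, for some finite $R_0$. Fix an integer $s>16C^2/\rho$.

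For $i=1,\ldots,s$ we choose integers $n_i,k_i$ recursively. Put $N_i=\sum_{j<i}n_jk_j$, take $n_i>32CN_i$, and let
$$f_{i\gamma}(x)=\min\{1,n_i|x_\gamma|/\rho\}.$$
There are finite sets $E_{i\gamma}\subset\Lambda\times\Delta$ such that $|Tf_{i\gamma}(y)-Tf_{i\gamma}(y')|\leq1/8$ whenever $y\cap E_{i\gamma}=y'\cap E_{i\gamma}$. For $\gamma$ in some uncountable $\Gamma_i\subset\Gamma$, they have the same size $k_i$ and form a $\Delta$-system with root $R_i$.

Let $R=R_0\cup\cdots\cup R_s$, and let $\mathcal P$ be the finite clopen partition of $Y$ according to the value of $y\cap R$. Give $A\in\mathcal P$ the weight $|\mu_{x_0}(A)|$. By the choice of $h$, the total weight lies in $(1-\varepsilon,1]$. Choose pairwise disjoint sets $F_i\subset\Gamma_i$ of size $n_i$, missing the support of $x_0$, such that the points $x_i=x_0+(\rho/n_i)1_{F_i}$ of $B(\Gamma)$ satisfy
$$\sum_{A\in\mathcal P}|\mu_{x_i}(A)-\mu_{x_0}(A)|<\varepsilon.$$
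By continuity, this only requires avoiding finitely many coordinates. The functions $f_i=n_i^{-1}\sum_{\gamma\in F_i}f_{i\gamma}$ satisfy $0\leq f_i\leq f_i(x_i)=1$ and $\sum_if_i\leq1/\rho$. Applying $T$ to the sums $\sum_i\pm f_i$, we get
\begin{equation}\label{upper}
\sum_{i=1}^s|Tf_i(y)|\leq C/\rho\qquad(y\in Y).
\end{equation}

Let $\mathcal P_i$ consist of the cells in which $|Tf_i|$ takes some value $\geq1/2$. Since $\mu_{x_i}(Tf_i)=1$, their union has $|\mu_{x_i}|$-measure at least $1/(2C)=4\varepsilon$. The other cells therefore have total weight at most $1-3\varepsilon$, so $\mathcal P_i$ has weight at least $2\varepsilon$. Hence some cell $A$ belongs to $\mathcal P_i$ for at least $s/(4C)$ values of $i$. For each $i\leq s$, let $y_i\in A$ maximize $|Tf_i|$ on $A$.

We now glue these points. Let $\Lambda_i$ be the set of rows met by $\bigcup_{\gamma\in F_i}E_{i\gamma}$, so that $|\Lambda_i|\leq n_ik_i$. Let $y\in Y$ agree with $y_i$ on the rows in $\Lambda_i\setminus\bigcup_{j<i}\Lambda_j$, and with $y_1$ on the rows in no $\Lambda_i$. Then $y\in A$. Within the rows of $\Lambda_i$, the sets $y$ and $y_i$ differ in at most $2N_i$ elements. None of these is in $R_i$, so each lies in $E_{i\gamma}$ for at most one $\gamma\in F_i$. Consequently
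$$|Tf_i(y)-Tf_i(y_i)|\leq\frac18+\frac{4CN_i}{n_i}\leq\frac14.$$
Thus $\sum_i|Tf_i(y)|\geq s/(16C)>C/\rho$, contrary to \eqref{upper}. $\qed$\\

We turn to Theorem~\ref{milutin}. The first step replaces an arbitrary isomorphism by one that commutes with moving and deleting coordinates. Avil\'es and Marciszewski \cite{AM} already used the size of the index set to put extension operators in canonical form. Here we use Morley's method of extracting indiscernibles \cite{Mor}. Let $G$ be the group of increasing bijections of $\Q$.

\begin{lem}\label{model}
If Theorem~\ref{milutin} fails, then there are a countable set $I$ on which $G$ acts, finite sets $s(i)\subset\Q$ for $i\in I$, a zero-dimensional compact metrizable space $L$ and an isomorphism $J:C(L)\To C(B(I))$ with the following properties.
\begin{enumerate}
\item We have $s(gi)=g(s(i))$, and $gi=i$ whenever $g$ fixes $s(i)$ pointwise. Every singleton of $\Q$ is of the form $s(i)$.
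\item For $g\in G$ and $M\subset\Q$, define $gx$ by $(gx)_{gi}=x_i$, and let $x|M$ be obtained from $x$ by annulling the coordinates $i$ with $s(i)\not\subset M$. If $\phi:B(I)\To B(I)$ is any of these maps, there is a continuous $\phi':L\To L$ with $J(f\circ\phi')=(Jf)\circ\phi$ for all $f\in C(L)$.
\end{enumerate}
\end{lem}

PROOF: Suppose that $|\Gamma|\geq\beth_{\mathfrak c^+}$ and that $X=C(B(\Gamma))$ is isomorphic to $C(L')$, with $L'$ zero-dimensional. Transport the product and the norm of $C(L')$ to $X$, and denote them by $*$ and $\|\cdot\|_*$. All algebraic terms in this proof refer to $*$.

For $H\subset\Gamma$ put $P_Hf(x)=f(x1_H)$, and identify $X_H=P_HX$ with $C(B(H))$. We have $P_HP_{H'}=P_{H\cap H'}$, and $P_{H_n}\to P_H$ strongly if $H_n$ increases to $H$. Each $f\in X$ lies in some $X_H$ with $H$ countable. Each measure $\chi\in X^*$ satisfies $\chi P_H=\chi$ for some countable $H$, because $\sum_\gamma\int|x_\gamma|\,d|\chi|<\infty$.

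Call a countably infinite set $H$ \emph{good} if $P_H$ is a unital homomorphism and $X_H$ is the closed span of its idempotents. Every countable set is contained in a good one. To see this, enlarge it to a countably infinite $H_0$ such that $X_{H_0}$ contains the unit. Given $H_n$, choose a countable $H_{n+1}\supset H_n$ such that, for all $f,f'$ in a countable dense subset of $X_{H_n}$:
\begin{itemize}
\item $f*f'\in X_{H_{n+1}}$, and $f$ is in the closed span of the idempotents of $X_{H_{n+1}}$;
\item some character $\chi$ with $|\chi(f)|=\|f\|_*$ satisfies $\chi P_{H_{n+1}}=\chi$.
\end{itemize}
For $H=\bigcup_nH_n$, the space $X_H$ is a subalgebra, normed by the characters with $\chi P_H=\chi$. These characters take equal values at $P_H(f*f')$ and $P_Hf*P_Hf'$ for all $f,f'\in X$. So $H$ is good.

Well order $\Gamma$. For each finite $F\subset\Gamma$ choose a good set $H_F\supset F$, increasing with $F$, and a bijection $e_F:\N\To H_F$, with $e_{\{\gamma\}}(1)=\gamma$. The \emph{colour} of $F$ consists of the product and the norm induced on $C(B(\N))$ by $e_F$, together with the injections $e_F^{-1}e_{F'}$ for $F'\subset F$, indexed by the position of $F'$ in $F$. By separability there are at most $\mathfrak c$ colours.

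There are colours $c_0,c_1,\ldots$ such that, for all $n$ and all $\alpha<\mathfrak c^+$, some subset of $\Gamma$ of size $\beth_\alpha$ has all its $k$-element subsets of colour $c_k$, for each $k\leq n$. Indeed, let $c_0$ be the colour of $\emptyset$, and suppose that $c_0,\ldots,c_n$ have been found. For $1\leq\alpha<\mathfrak c^+$, apply the Erd\H{o}s--Rado theorem \cite{ER},
$$(\beth_{\alpha+n})^+\to(\beth_\alpha^+)^{n+1}_{\beth_\alpha},$$
inside a set of size $\beth_{\alpha+n+1}$ as above. We get a subset of size $\beth_\alpha$ whose $(n+1)$-element subsets have a single colour. The same colour $c_{n+1}$ appears for unboundedly many $\alpha<\mathfrak c^+$.

For each finite $F\subset\Q$ take a copy $I^F$ of $\N$. The colour $c_{|F|}$ prescribes a product and a norm on $C(B(I^F))$, and injections $I^{F'}\To I^F$ for $F'\subset F$. These data are coherent, since those attached to the subsets of any one $F$ are realized simultaneously in $\Gamma$. Let $I$ be the direct limit, and regard each $I^F$ as a subset of $I$. The norms are uniformly equivalent to the supremum norms, so the product and the norm extend by density to $C(B(I))$. The idempotents of the algebras $C(B(I^F))$ form a Boolean algebra with dense span, and on this span $\|\cdot\|_*$ is the supremum norm over its Stone space $L$. We obtain an isomorphism $J:C(L)\To C(B(I))$ taking the pointwise product to $*$. By separability, $L$ is metrizable.

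Let $g\in G$ act on $I$ by mapping $I^F$ onto $I^{gF}$ through the identity of $\N$. Composition with $g$, and each projection $P_{I^F}$, are unital homomorphisms. The pointwise stabilizers in $G$ of two finite sets generate that of their intersection \cite[\S4.5]{Jech}. So for each $i\in I$ there is a least finite set $s(i)$ whose pointwise stabilizer fixes $i$, and $s(i)\subset F$ if $i\in I^F$. The elements $1\in I^{\{b\}}$, $b\in\Q$, are distinct and are permuted transitively by $G$, so they have $s(i)=\{b\}$. This gives (1).

Put $I_M=\{i:s(i)\subset M\}$. Given finite sets $F\subset F'\subset\Q$, choose $g$ fixing $F$ pointwise with $F'\cap gF'=F$. Then $I^{F'}\cap I_F=I^{F'}\cap I^{gF'}$, so the projection associated with this set is a unital homomorphism. Letting $F'$ increase to $\Q$ and then $F$ increase to $M$, we see that so is $P_{I_M}$. Every unital homomorphism of $C(L)$ is composition with a continuous map, and (2) follows. $\qed$\\

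From now on we work with the objects of Lemma~\ref{model}, and we fix $C\geq\|J\|,\|J^{-1}\|$. We write the maps $\phi'$ also as $\xi\mapsto g\xi$ and $\xi\mapsto\xi|M$. Since $\phi'$ is unique, they obey the same composition rules as on $B(I)$. Put
$$\mu_x=J^*\delta_x\quad(x\in B(I)),\qquad\nu_\xi=(J^{-1})^*\delta_\xi\quad(\xi\in L).$$
By (2), $\mu_{gx}$ and $\mu_{x|M}$ are the images of $\mu_x$ under the corresponding maps of $L$, and likewise for $\nu$.

A Borel set $A\subset L$ \emph{depends on} $M$ if $\xi\in A\iff\xi|M\in A$. In this case $gA=A$ for every $g$ fixing $M$ pointwise, and
\begin{equation}\label{marginal}
\mu_x(A)=\mu_{x|M}(A),\qquad|\mu_x|(A)\geq|\mu_{x|M}|(A).
\end{equation}
Every clopen set $A$ depends on a finite set, because $1_A(\xi|F)\to1_A(\xi)$ uniformly as the finite set $F$ increases to $\Q$. Moreover, $x\mapsto\mu_x(A)=J1_A(x)$ is then a uniform limit of polynomials, hence uniformly continuous for the norm $\|\cdot\|$.

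Call $b\in\Q$ \emph{active} for $\xi$ if $\xi|\{b\}\neq\xi|\emptyset$. Let $L_\infty$ be the $G$-invariant set of points whose active rationals are unbounded above.

\begin{lem}\label{active}
The set $L_\infty$ is nonempty. There are clopen sets $V^m_b$, for $m\in\N$ and $b\in\Q$, such that:
\begin{enumerate}
\item $V^m_b$ depends on $\{b\}$, and $gV^m_b=V^m_{gb}$ for $g\in G$;
\item $V^m_b$ increases with $m$ to the set of points for which $b$ is active;
\item for each $m$, the number of $b$ with $\xi\in V^m_b$ is bounded independently of $\xi$.
\end{enumerate}
\end{lem}

PROOF: For $b=1,2,\ldots$ take $i_b$ with $s(i_b)=\{b\}$, and let $f_b(y)=\min\{1,2^b|y_{i_b}|\}$. Then $J^{-1}f_b$ vanishes wherever $b$ is not active. Let $x\in B(I)$ have $x_{i_b}=2^{-b}$ for all $b$. Since $\mu_x(J^{-1}f_b)=1$, each $b$ is active on a set of $|\mu_x|$-measure at least $1/C$. Some point lies in infinitely many of these sets, so $L_\infty\neq\emptyset$.

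Enumerate the clopen subsets of $L$. Let $V^m_0$ be the set of $\xi$ such that one of the first $m$ of them separates $\xi|\{0\}$ from $\xi|\emptyset$, and put $V^m_{g(0)}=gV^m_0$. This is well defined and satisfies (1) and (2).

Fix $m$. We have $\mu_{x|\emptyset}(V^m_b)=0$. So there is $\theta>0$, the same for all $b$ by symmetry, such that $|\mu_x(V^m_b)|\leq1/(2C)$ whenever $\sum_{s(i)=\{b\}}|x_i|\leq\theta$. For each $x$, this condition fails for at most $1/\theta$ values of $b$. If $n$ of the sets $V^m_b$ have a common point, then, summing over them,
$$n\leq C\Big\|\sum_bJ1_{V^m_b}\Big\|_\infty\leq\frac{C^2}{\theta}+\frac n2.$$
This proves (3). $\qed$\\

The next lemma localizes by nearly maximizing the variation of a measure, a technique used by Plebanek \cite{Pl15} to study isomorphisms of $C(K)$ spaces. Write $\Q_-=\{b\in\Q:b\leq0\}$.

\begin{lem}\label{local}
For each $\delta>0$ there is a clopen set $O$, which depends on $\Q_-$ and meets $L_\infty$, such that
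$$\int|\mu_x|(O\setminus\{\xi\})\,d|\nu_\xi|(x)<\delta\qquad\text{for all }\xi\in O\cap L_\infty.$$
\end{lem}

PROOF: For open $A\subset L$ let $\lambda_\xi(A)=\int|\mu_x|(A)\,d|\nu_\xi|(x)\leq C^2$. The integrand is nonnegative and lower semicontinuous, and $\xi\mapsto\nu_\xi$ is weak$^*$ continuous. So $\lambda_\xi(A)$ is lower semicontinuous in $\xi$.

Let $a=\sup\{\lambda_\xi(L\setminus\{\xi\}):\xi\in L_\infty\}$. By monotone convergence there are $\xi_0\in L_\infty$ and a clopen $O'\ni\xi_0$ with $\lambda_{\xi_0}(L\setminus O')>a-\delta$. The inequality $\lambda_\xi(L\setminus O')>a-\delta$ persists on a clopen neighborhood $O\subset O'$ of $\xi_0$. For $\xi\in O\cap L_\infty$ we get
$$\lambda_\xi(O\setminus\{\xi\})\leq\lambda_\xi(L\setminus\{\xi\})-\lambda_\xi(L\setminus O')<\delta.$$
Finally, replace $O$ by $gO$ for a suitable translation $g$, so that it depends on $\Q_-$. $\qed$\\

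Let $B_0=\{x\in B(I):x=x|\Q_-\}$, and let $G_0$ be the pointwise stabilizer of $\Q_-$. Let $Q$ be a finite set of positive rationals. A vector $u\in\ell_1(I)$ \emph{lives on} $Q$ if
$$u_i\neq0\ \Longrightarrow\ \emptyset\neq s(i)\setminus\Q_-\subset Q.$$
Vectors living on disjoint sets have disjoint supports. For $g\in G_0$, the vector $gu$ depends only on the set $gQ$, and we call it the \emph{copy} of $u$ on $gQ$. Let $u^\flat$ be obtained from $u$ by annulling the coordinates $i$ for which $s(i)$ contains more than one point of $Q$. We write $Q'<Q''$ if all elements of $Q'$ precede those of $Q''$.

\begin{lem}\label{decouple}
For all $q\geq1$ and $\varepsilon>0$ there is $P(q,\varepsilon)\geq1$ with the following property. Let $Q$ be a set of $q$ positive rationals and let $W=A\cap\bigcap_{b\in Q}V^m_b$, where $A$ is clopen and depends on $\Q_-$. If $x\in B_0$, $u$ lives on $Q$ and $\|x\|+P(q,\varepsilon)\|u\|\leq1$, then
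$$|\mu_{x+u}(W)-\mu_{x+u^\flat}(W)|\leq\varepsilon.$$
\end{lem}

PROOF: Take a power $n$ of $2$ with $2Cq/\sqrt n\leq\varepsilon$, and put $P(q,\varepsilon)=n^2$. Let $(h_{rt})$ be an $n\times n$ matrix with entries $\pm1$ and orthogonal rows. Write $W(R)=A\cap\bigcap_{b\in R}V^m_b$.

Cut $Q$ into two parts $Q'<Q''$. Then $u=u'+u''+z$, where $u'$ lives on $Q'$, $u''$ lives on $Q''$, and $z$ is supported by the $i$ such that $s(i)$ meets both parts. Choose sets of positive rationals
$$Q'_1<\cdots<Q'_n<Q''_1<\cdots<Q''_n$$
with $|Q'_r|=|Q'|$ and $|Q''_t|=|Q''|$. Let $u'_r$, $u''_t$ and $z_{rt}$ be the copies of $u'$, $u''$ and $z$ on $Q'_r$, $Q''_t$ and $Q'_r\cup Q''_t$. The two points
$$y_\pm=x+\sum_ru'_r+\sum_tu''_t+\sum_{h_{rt}=\pm1}z_{rt}$$
belong to $B(I)$. By \eqref{marginal} and symmetry, $\mu_{y_\pm}(W(Q'_r\cup Q''_t))$ equals $\mu_{x+u}(W)$ if $h_{rt}=\pm1$, and equals $\mu_{x+u-z}(W)$ otherwise. So the function $f=\sum_{r,t}h_{rt}1_{W(Q'_r)}1_{W(Q''_t)}$ satisfies
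$$\mu_{y_+}(f)-\mu_{y_-}(f)=n^2\big(\mu_{x+u}(W)-\mu_{x+u-z}(W)\big).$$
The matrix has operator norm $\sqrt n$, so $|f|\leq n^{3/2}$. Thus removing $z$ changes the measure of $W$ by at most $2C/\sqrt n$. Doing this successively for the $q-1$ cuts of $Q$ turns $u$ into $u^\flat$. $\qed$\\

Proof of Theorem~\ref{milutin}: We derive a contradiction from the conclusion of Lemma~\ref{model}. The plan is to take a point of a clopen set $W$ which lies in as many sets $V^m_b$ as possible, and to represent it by a point of the ball. As $W$ is clopen, we can slightly shrink the coordinates responsible for it. The mass saved will produce a point of $W$ lying in more sets $V^m_b$.

Put $c=1/(4C)$, fix an integer $k\geq8C/c$, and put $\beta=c/(8kC)$. Let $O$ be given by Lemma~\ref{local} for $\delta=c^2/k^2$. Fix $\xi_0\in O\cap L_\infty$ and rationals $0<b_1<b_2<\cdots$ active for $\xi_0$. The set
$$\Omega=\{\xi\in L_\infty:\xi|\Q_-=\xi_0|\Q_-\}$$
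is $G_0$-invariant and contained in $O$. Choose clopen sets $O\supset O_1\supset O_2\supset\cdots$, depending on $\Q_-$, whose intersection is $\{\xi:\xi|\Q_-=\xi_0|\Q_-\}$.

Let $\eta_0=q_0=1$. For $l=1,2,\ldots$ choose integers $q_l$, $P_l$, $m_l$, in this order, so that for all $0\leq j<l$:
\begin{itemize}
\item[(a)] $q_l\geq q_j$ and $\beta^{1/q_l}(1+\eta_j/2)\geq1+\eta_j/4$;
\item[(b)] $P_l\geq2^{l+2}/\eta_j$ and $P_l\geq P(q_l,c/4)$;
\item[(c)] $\xi_0\in V^{m_l}_{b_r}$ for all $r\leq(P_l+1)q_l$.
\end{itemize}
Then take a set $Q_l$ of $q_l$ rationals in $(l,l+1)$, put
$$W_l(Q)=O_l\cap\bigcap_{b\in Q}V^{m_l}_b,\qquad W_l=W_l(Q_l),$$
and complete the step by choosing $\eta_l\in(0,1)$ such that
\begin{itemize}
\item[(d)] $|\mu_x(W_l)-\mu_{x'}(W_l)|\leq c/4$ whenever $x,x'\in B(I)$ and $\|x-x'\|\leq\eta_l$.
\end{itemize}

For $1\leq j<l$, let $p_{jl}$ be the largest integer $p$ such that some point of $\Omega\cap W_j$ lies in $V^{m_l}_b$ for at least $pq_l$ values of $b\in(l,l+1)$. Such $p$ are bounded, by Lemma~\ref{active}. Moreover $p_{jl}\geq P_l$. By (c), this is witnessed by $g\xi_0$, where $g\in G_0$ maps the first $q_j$ of the $b_r$ onto $Q_j$ and the next $P_lq_l$ into $(l,l+1)$.

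For $x\in B_0$ define
$$\tau_l(x)=\min\{\|u\|:u\text{ lives on }Q_l,\ x+u\in B(I),\ |\mu_{x+u}(W_l)|\geq c\},$$
with $\min\emptyset=\infty$. By compactness and the lower semicontinuity of the norm, the minimum is attained and $\tau_l$ is lower semicontinuous.\\

In a first step, we find a point of $B_0$ satisfying many of the inequalities
\begin{equation}\label{budget}
\|x\|+\tau_j(x)+p_{jl}\,\tau_l(x)\leq1.
\end{equation}
The measure $\nu=\nu_{\xi_0|\Q_-}$ is carried by $B_0$, and $\int\mu_x(O)\,d\nu(x)=1$. So the set
$$E=\{x\in B_0:|\mu_x(O)|\geq2c\}$$
satisfies $1\leq2cC+C|\nu|(E)$, that is, $|\nu|(E)\geq2c$.

Fix $1\leq j<l$, and let $\xi$ be a point witnessing the value of $p_{jl}$. Suppose that $y\in B(I)$ satisfies $x=y|\Q_-\in E$ and $|\mu_y|(O\setminus\{\xi\})\leq c$. Since $\mu_y(O)=\mu_x(O)$, we have $|\mu_y(W)|\geq c$ for every clopen $W$ with $\xi\in W\subset O$. This applies to $W_j$, and to $W_l(Q)$ for $p_{jl}$ pairwise disjoint sets $Q\subset(l,l+1)$ of size $q_l$. By \eqref{marginal} and symmetry, the part of $y$ living on $Q_j$ has norm at least $\tau_j(x)$, and the part living on each such $Q$ has norm at least $\tau_l(x)$. As $\|y\|\leq1$, the point $x$ satisfies \eqref{budget}.

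Now $\nu$ is the image of $\nu_\xi$ under $y\mapsto y|\Q_-$. Hence, by Lemma~\ref{local},
$$|\nu|\{x\in E:\eqref{budget}\text{ fails}\}\leq|\nu_\xi|\{y:|\mu_y|(O\setminus\{\xi\})>c\}\leq\frac\delta c=\frac c{k^2}.$$
For each $r\geq1$ there are at most $k^2$ pairs with $rk\leq j<l\leq rk+k$. So \eqref{budget} holds for all these pairs on a set of $|\nu|$-measure at least $c$. Fix $x\in B_0$ lying in infinitely many of these sets. For the corresponding values of $r$, call $\{rk+1,\ldots,rk+k\}$ a \emph{block}, and let $D$ be the union of the blocks. Then \eqref{budget} holds whenever $j<l$ lie in the same block. Using the pair $(l-1,l)$, we also have
\begin{equation}\label{small}
P_l\,\tau_l(x)\leq1-\|x\|\qquad(l\in D).
\end{equation}

In a second step, we shrink. For $l\in D$ let $u$ attain $\tau_l(x)$. By \eqref{small}, (b) and Lemma~\ref{decouple}, $|\mu_{x+u^\flat}(W_l)|\geq3c/4$. On the other hand $\mu_x(W_l)=0$, since no positive rational is active for a point of the form $\xi|\Q_-$. So $\|u^\flat\|>\eta_l$ by (d). Put $u_l=(1-\eta_l/\|u^\flat\|)u^\flat$. Again by (d),
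\begin{equation}\label{shrunk}
\|u_l\|\leq\tau_l(x)-\eta_l,\qquad|\mu_{x+u_l}(W_l)|\geq c/2.
\end{equation}
By \eqref{small} and (b), the points
$$y_j=x+\sum_{l\in D,\ l\geq j}u_l\qquad(j\geq1)$$
belong to $B(I)$, and
\begin{equation}\label{tail}
\sum_{l\in D,\ l>j}\|u_l\|\leq\eta_j/2.
\end{equation}

In a third step, we show that two of the sets $W_l$ overlap substantially. Let $Z$ be the set of points lying in $W_l$ for infinitely many $l\in D$. Then $Z\subset\Omega$, and $Z$ depends on $\Q_-\cup(t,\infty)$ for every $t$. By \eqref{marginal} and \eqref{shrunk}, $|\mu_{y_1}(W_l)|\geq c/2$ for $l\in D$. The indicators of $W_l\setminus Z$ tend pointwise to $0$ along $D$. So we can fix a block such that $|\mu_{y_1}(Z\cap W_l)|\geq c/4$ for all its elements $l$.

With all indices ranging over this block, the $k$ sets $(Z\cap W_j)\setminus\bigcup_{l>j}W_l$ are disjoint. One of them has $|\mu_{y_1}|$-measure at most $C/k\leq c/8$. For this $j$, the set
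$$A=Z\cap W_j\cap\bigcup_{l>j}W_l$$
satisfies $|\mu_{y_1}(A)|\geq c/8$. It depends on $\Q_-\cup(j,\infty)$, so $\mu_{y_1}(A)=\mu_{y_j}(A)$. Hence there is $l>j$ in the block with
\begin{equation}\label{overlap}
|\mu_{y_j}|(Z\cap W_j\cap W_l)\geq\frac c{8k}=C\beta.
\end{equation}

It remains to spend the mass that was saved. For these $j$ and $l$, put $p=p_{jl}$, $q=q_l$ and $n=\lfloor p(1+\eta_j/2)\rfloor$. Since $u_l=u_l^\flat$, we can write $u_l=v_1+\cdots+v_q$, where $v_r$ lives on the $r$-th point of $Q_l$. Choose sets $R_1<\cdots<R_q$ of $n$ rationals each in $(l,l+1)$. Let $v_r^b$ be the copy of $v_r$ on $\{b\}$, and define
$$y=y_j-u_l+\sum_{r=1}^q\sum_{b\in R_r}v_r^b.$$
By \eqref{shrunk}, \eqref{tail} and \eqref{budget}, which in particular gives $p\,\tau_l(x)\leq1$,
$$\|y\|\leq\|x\|+\tau_j(x)-\eta_j+\frac{\eta_j}2+p\Big(1+\frac{\eta_j}2\Big)\tau_l(x)\leq1.$$
So $y\in B(I)$.

Let $Q$ consist of one point from each $R_r$. Take $g\in G$ equal to the identity outside $(l,l+1)$ with $gQ_l=Q$, and let $M=Q\cup(\Q\setminus(l,l+1))$. Then $y|M=gy_j$. The set $g(Z\cap W_j\cap W_l)=Z\cap W_j\cap W_l(Q)$ depends on $M$. So \eqref{marginal} and \eqref{overlap} give
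$$|\mu_y|(Z\cap W_j\cap W_l(Q))\geq C\beta.$$
Let $\theta_r(\xi)$ be the proportion of $b\in R_r$ with $\xi\in V^{m_l}_b$. Averaging over the $n^q$ choices of $Q$, we obtain
$$\int_{Z\cap W_j}\theta_1\cdots\theta_q\,d|\mu_y|\geq C\beta.$$
Since $\|\mu_y\|\leq C$, some $\xi\in Z\cap W_j\subset\Omega\cap W_j$ has $\theta_1(\xi)\cdots\theta_q(\xi)\geq\beta$. Use the inequality of the arithmetic and geometric means, then (a), and then $p\geq P_l\geq8/\eta_j$. We find that the number of $b\in(l,l+1)$ with $\xi\in V^{m_l}_b$ is at least
$$n\sum_{r=1}^q\theta_r(\xi)\geq nq\beta^{1/q}\geq q\Big(p\Big(1+\frac{\eta_j}4\Big)-1\Big)\geq(p+1)q.$$
This contradicts the maximality of $p=p_{jl}$. $\qed$\\

The size of $\Gamma$ was used only in Lemma~\ref{model}, and we do not claim that the bound $\beth_{\mathfrak c^+}$ is sharp. Whether $C(B(\omega_1))$ is isomorphic to some $C(L)$ with $L$ zero-dimensional is left open. By Theorem~\ref{averaging}, such an $L$ could not be a retract of a power of any $\sigma_1(\Delta)$.

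\end{document}
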